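\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Zscr{\mathscr{Z}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\wt{\widetilde}
\newcommand\Flux{\mathrm{Flux}}

\title[Interpolation by minimal surfaces via linear algebra]{Interpolation by complete minimal surfaces with finite total curvature via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We give a short proof of the theorem of Alarc\'on, Castro-Infantes, and L\'opez that a complete conformal minimal immersion with finite total curvature of any finitely punctured compact Riemann surface into $\R^3$ can be prescribed at finitely many points. The period equations are diagonalized and then solved by extracting square roots. The same device yields approximation, jet interpolation, and control on the flux.

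Independently, we recover the linear bound for optimal hitting first stated by these authors, which their erratum had replaced by a cubic one. We also show that their linear bound for intersections with a straight line cannot be recovered.

\medskip
\noindent{\bf Keywords}\ \ minimal surface, finite total curvature, spinor, quadratic form, interpolation, optimal hitting.

\medskip
\noindent{\bf MSC (2020)}\ \ 53A10, 30F30, 32E30.
}
\end{quote}

\section{Introduction}\label{sec:intro}

By the work of Huber and Osserman, an orientable complete minimal surface in $\R^3$ with finite total curvature is parametrized by a compact Riemann surface with finitely many punctures, and its Weierstrass data are meromorphic \cite{Osserman}. To construct such a surface one has to solve a nonlinear period problem without creating branch points. Pirola \cite{Pirola} showed that this is possible on every punctured compact Riemann surface. Alarc\'on, Castro-Infantes, and L\'opez added interpolation, and our main purpose is to give an elementary proof of their result.

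\begin{theorem}[{\cite[Theorem 1.1]{ACL}}]\label{th:main}
Let $E$ and $\Lambda$ be disjoint finite subsets of a compact Riemann surface $\Sigma$, with $E\neq\varnothing$. For any map $F\colon\Lambda\to\R^3$ there is a complete conformal minimal immersion $X\colon\Sigma\setminus E\to\R^3$ with finite total curvature such that $X|_\Lambda=F$.
\end{theorem}

The proof in \cite{ACL} builds on ideas of L\'opez \cite{Lopez}. It starts from a solution on a large compact set, furnished by the Oka-theoretic results of \cite{AC}. This solution is placed in a period dominating spray, the spray is approximated algebraically with control on the divisors, and the periods are restored by the inverse function theorem. Two further proofs are known, both valid in $\R^n$. That of Alarc\'on and L\'opez \cite{AL} uses multiplicative sprays and a refinement of Royden's approximation theorem, and that of Alarc\'on and L\'arusson \cite{ALar} uses algebraic Oka theory. Sprays are also the basis of the recent non-orientable version \cite{AL2}.

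Our argument is specific to orientable surfaces in $\R^3$. It needs no initial solution, no spray, and no approximation step. A minimal surface is given by two spinors $u,v$ without common zeros, and the task is to prescribe finitely many integrals of $u^2$, $uv$, and $v^2$. These integrals are the values of a symmetric bilinear map $B$ from the infinite-dimensional space of spinors to a finite-dimensional space $H$. The key point is that one can find mutually orthogonal spinors $e_j$, also orthogonal to a given spinor $f$, such that the vectors $B(e_j,e_j)$ form a basis of $H$. Then
\[
B\Big(f+\sum t_je_j,\;f+\sum t_je_j\Big)=B(f,f)+\sum t_j^2\,B(e_j,e_j)
\]
takes every value in $H$. Completeness and the absence of branch points are secured by finitely many linear conditions on the $e_j$. The same identity gives the more precise Theorem \ref{th:approx} below.

Several ingredients are borrowed. The period problem is treated as a system of quadratic equations on spinors by Kusner and Schmitt \cite{KS} and by Pirola \cite{Pirola}. Choosing the second spinor to be nonzero at the zeros of the first is done in \cite{ACL}. Diagonalizing a system of forms by successive orthogonal vectors is an old device from Diophantine equations, due to Brauer \cite{Brauer}. Our contribution is to observe that it applies here, and that it replaces the analytic machinery.

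The paper \cite{ACL} has two other principal statements, on {\em optimal hitting}. Let $\Zscr_r$ be the family of complete nonflat orientable immersed minimal surfaces in $\R^3$ with absolute total curvature at most $4\pi r$. A set is {\em against} a family if no member of the family contains it. For $2-2r\le m\le1$, \cite[Theorem 1.3]{ACL} asserts that some set of $12r+2m+1$ points spanning a plane is against the members of $\Zscr_r$ with Euler characteristic at most $m$. This was deduced from \cite[Theorem 1.4]{ACL}, which bounds by $6d+\chi(M)$ the number of intersections of a surface $X\colon M\to\R^3$, with Gauss map of degree $d$, and a line not contained in it. Forstneri\v c found an error in the argument, and the erratum \cite{Erratum} adds $50r^3$ and $25d^3$ to the respective numbers. We show that the first of the original statements is nevertheless true, and that the second is false.

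\begin{theorem}\label{th:hit}
Let $r\ge1$, let $\Pi\subset\R^3$ be a plane, and let $n\ge 8r+4$. For almost every $(a_1,\ldots,a_n)\in\Pi^n$ the set $\{a_1,\ldots,a_n\}$ is against $\Zscr_r$.
\end{theorem}

Since $12r+2m+1\ge 8r+5$, this contains \cite[Theorem 1.3]{ACL} in its original form.

\begin{proposition}\label{pro:line}
For each $n\ge1$ there are a complete conformal minimal immersion $X\colon\C\to\R^3$, with rational Gauss map of degree at most $50n$, and a line $L\not\subset X(\C)$ such that $\#X^{-1}(L)\ge n^2$.
\end{proposition}

For $n\ge301$ this violates the bound $6d+\chi(M)$. We do not reprove the cubic bound of \cite{Erratum}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the classical facts that we use. Theorem \ref{th:main} and its refinement are proved in Section \ref{sec:interp}. Section \ref{sec:hit}, which is independent of Section \ref{sec:interp}, deals with optimal hitting.

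\section{Preliminaries}\label{sec:prelim}

\subsection{Punctured Riemann surfaces}
Write $M=\Sigma\setminus E$. A function or $1$-form is {\em regular} if it is holomorphic on $M$ and meromorphic on $\Sigma$. We use the following facts.
\begin{enumerate}[\rm (F1)]
\item Any finite jets at finitely many points of $M$ are realized by a regular function, and some regular function has a pole at every point of $E$. Every holomorphic line bundle on $\Sigma$ has a nonzero meromorphic section with no poles outside $E$. These are consequences of the Riemann--Roch theorem.
\item Every homomorphism $H_1(M,\Z)\to\C$ is given by the periods of a regular $1$-form. This is the classical case of curves in the algebraic de Rham theorem \cite{Grothendieck}.
\item $M$ carries a holomorphic $1$-form without zeros, not necessarily regular \cite[\S30]{Forster}.
\end{enumerate}
One more fact is needed for Theorem \ref{th:approx} only. A compact set $S\subset M$ is {\em Runge} if every component of $\Sigma\setminus S$ meets $E$. Let $\Acal(S)$ be the space of continuous functions on $S$ that are holomorphic in its interior, with the sup norm.
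\begin{enumerate}[\rm (F4)]
\item If $S$ is Runge, then the regular functions are dense in $\Acal(S)$. This combines Bishop's theorem \cite{Bishop} with that of Behnke--Stein and Royden \cite[Theorem 10]{Royden}.
\end{enumerate}

\subsection{Spinors}
Fix any holomorphic $1$-form $\theta$ on $M$ without zeros. The space of {\em spinors} is
\[
V=\{f\colon M\to\C\ \text{holomorphic}\,:\ f^2\theta\text{ is regular}\}.
\]
On a punctured coordinate disc around a point of $E$ write $\theta=z^me^{2\beta}dz$, with $m\in\Z$ and $\beta$ holomorphic. A holomorphic function $f$ on $M$ lies in $V$ exactly when $fe^\beta$ is meromorphic at each puncture. So $V$ is the space of meromorphic sections, with no poles outside $E$, of the line bundle on $\Sigma$ with transition functions $e^\beta$. In particular, $V$ is a nonzero module over the regular functions, and $fg\theta$ is regular for $f,g\in V$. A nonzero spinor has finitely many zeros, and the quotient of two nonzero spinors is meromorphic on $\Sigma$.

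\begin{lemma}\label{le:poles}
Let $W\subset V$ be a subspace of finite codimension. There are $w\in W$ and linear functionals $\mu_q$ on $V$, $q\in E$, such that $\mu_q(w)=1$, and $f^2\theta$ has a pole at $q$ whenever $\mu_q(f)\ne0$.
\end{lemma}

\begin{proof}
Take $f_0\in V\setminus\{0\}$ and a regular function $h$ with a pole at every point of $E$. For large $N$, every nonzero $w\in h^N\C[h]f_0$ is such that $w^2\theta$ has a pole at every point of $E$. This space has infinite dimension, so we can pick such a $w$ in $W$. Let $\mu_q(f)$ be the constant term of the Laurent series of $f/w$ in a fixed coordinate at $q$. If it is nonzero, then $f^2\theta=(f/w)^2w^2\theta$ has a pole at $q$.
\end{proof}

\subsection{The spinorial representation}\label{ss:weier}
Set
\[
\Phi(u,v)=\big(u^2-v^2,\ i(u^2+v^2),\ 2uv\big)\,\theta .
\]
Suppose that $u,v\in V$ have no common zeros and that $\Re\,\Phi(u,v)$ is exact. Then $X=\Re\int\Phi(u,v)$ is a conformal minimal immersion with $2\partial X=\Phi(u,v)$, metric $(|u|^2+|v|^2)^2|\theta|^2$, and Gauss map $v/u$; see \cite{Osserman,KS}. The Gauss map is meromorphic on $\Sigma$ or constant, so the total curvature is finite. If $u^2\theta$ has a pole at every point of $E$, then $X$ is complete. The flux of a conformal minimal immersion $X$ along a loop $\gamma$ is $\Flux_X(\gamma)=\Im\int_\gamma2\partial X$.

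\section{Interpolation: proof of Theorem \ref{th:main}}\label{sec:interp}

We first prove Theorem \ref{th:main} from two lemmas. We then use the same lemmas to obtain the following refinement.

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{ACL}}]\label{th:approx}
Let $K\subset M$ be a Runge compact set, $\Lambda\subset K$ a finite set, and $X$ a conformal minimal immersion of a neighborhood of $K$ into $\R^3$. Let $\pgot\colon H_1(M,\Z)\to\R^3$ be a homomorphism that agrees with $\Flux_X$ on the loops in some neighborhood of $K$. Given $\epsilon>0$ and an integer $k\ge0$, there is a complete conformal minimal immersion $\wt X\colon M\to\R^3$ such that:
\begin{enumerate}[\rm (i)]
\item $\wt X$ has finite total curvature;
\item $|\wt X-X|<\epsilon$ on $K$;
\item $\wt X$ and $X$ have the same $k$-jet at every point of $\Lambda$;
\item $\Flux_{\wt X}=\pgot$.
\end{enumerate}
\end{theorem}

In \cite{ACL} the hypothesis on $\pgot$ is written for loops in $K$. We understand it, like the immersion $X$ itself, on a neighborhood of $K$. The two readings agree whenever $K$ is a neighborhood retract, for example a smoothly bounded domain.

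\subsection{The period equations}
Fix a nonempty finite set $P\subset M$, and consider the finite-dimensional vector space
\[
H={\rm Hom}\big(H_1(M,P;\Z),\C\big).
\]
A holomorphic $1$-form $\omega$ on $M$ defines $[\omega]\in H$ by integration along loops and along paths with endpoints in $P$. Define a symmetric bilinear map
\[
B\colon V\times V\to H,\qquad B(f,g)=[fg\theta].
\]
For $c=(c_1,c_2,c_3)\in H^3$, the equation $[\Phi(u,v)]=c$ is equivalent to
\begin{equation}\label{eq:periods}
B(u,u)=\frac{c_1-ic_2}2,\qquad B(u,v)=\frac{c_3}2,\qquad B(v,v)=-\frac{c_1+ic_2}2 .
\end{equation}
The first lemma solves the linear equation in this system, and the second solves the quadratic ones.

\begin{lemma}\label{le:linear}
Let $f\in V\setminus\{0\}$ and $a\in H$. There is $g\in V$ with $B(f,g)=a$ and with any prescribed finite jets at finitely many points of $M$.
\end{lemma}

\begin{proof}
Let $Z\subset M$ be a finite set containing the given points and the zeros of $f$. Let $g_0$ be a holomorphic function near $Z$ with the given jets. By (F2) there is a regular $1$-form $\omega$ such that $a-[\omega]$ vanishes on loops. Hence there is a function $h_0\colon P\to\C$ such that $a-[\omega]$ takes the value $h_0(p')-h_0(p)$ on every path from $p\in P$ to $p'\in P$.

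By (F1), choose a regular function $h$ such that $h|_P=h_0$ and $dh$ agrees with $fg_0\theta-\omega$ to high order on $Z$. Then
\[
g=\frac{\omega+dh}{f\theta}
\]
is holomorphic on $M$ and has the given jets. It lies in $V$ because $g^2\theta=(\omega+dh)^2/(f^2\theta)$ is meromorphic on $\Sigma$. Finally, $B(f,g)=[\omega+dh]=a$.
\end{proof}

\begin{lemma}\label{le:diag}
Every subspace $W\subset V$ of finite codimension contains spinors $e_1,\ldots,e_n$ such that $B(e_i,e_j)=0$ for $i\ne j$ and the vectors $B(e_j,e_j)$ form a basis of $H$.
\end{lemma}

\begin{proof}
Suppose that we have found $j<\dim H$ mutually orthogonal spinors $e_1,\ldots,e_j\in W$ for which the $B(e_i,e_i)$ are linearly independent. Let $\lambda\neq0$ be a linear functional on $H$ that vanishes on these vectors. The space
\[
W'=\{e\in W: B(e,e_i)=0\text{ for }i\le j\}
\]
has finite codimension in $V$. It suffices to find $e_{j+1}\in W'$ with $\lambda B(e_{j+1},e_{j+1})\ne0$.

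If there is none, then $\lambda B$ vanishes on $W'\times W'$ by polarization. So $f\mapsto\lambda B(f,\cdot)$ maps the infinite-dimensional space $W'$ into the finite-dimensional space $(V/W')^*$. Hence $\lambda B(f,\cdot)=0$ for some $f\ne0$. This is impossible, since $B(f,\cdot)\colon V\to H$ is onto by Lemma \ref{le:linear}.
\end{proof}

If $f\in V$ satisfies $B(f,e_j)=0$ for all $j$, then
\begin{equation}\label{eq:diag}
B(g,g)=B(f,f)+\sum_{j=1}^nt_j^2\,B(e_j,e_j)\qquad\text{for }\ g=f+\sum_{j=1}^nt_je_j,\quad t_j\in\C.
\end{equation}
Every complex number is a square, so the right-hand side takes every value in $H$. Choosing $W$ to be the common kernel of $B(f,\cdot)$ and of finitely many linear functionals, we obtain:
\begin{itemize}
\item[$(*)$] {\em Given $f\in V$, $a\in H$, and finitely many linear functionals on $V$, there is $g\in V$ with $B(g,g)=a$ at which these functionals take the same values as at $f$.}
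\end{itemize}

\subsection{Proof of Theorem \ref{th:main}}
We may assume that $\Lambda\ne\varnothing$. Take $P=\Lambda$. Let $c\in H^3$ vanish on loops and take the value $F(p')-F(p)$ on paths from $p$ to $p'$, for $p,p'\in\Lambda$. We solve the three equations \eqref{eq:periods} in order.

Apply $(*)$ to the spinor $w$ and the functionals $\mu_q$ given by Lemma \ref{le:poles} for $W=V$. We get a solution $u$ of the first equation such that $u^2\theta$ has a pole at every point of $E$. Let $Z$ be the finite set of zeros of $u$.

By Lemma \ref{le:linear} there is a solution $v_0$ of the second equation with $v_0=1$ on $Z$.

Apply $(*)$ to $v_0$, the components of $B(u,\cdot)$, and the evaluations at the points of $Z$. We get a solution $v$ of the third equation which still solves the second and still equals $1$ on $Z$.

Thus $u$ and $v$ have no common zeros and $[\Phi(u,v)]=c$. Fix $p_0\in\Lambda$. By Subsection \ref{ss:weier},
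\[
X(p)=F(p_0)+\Re\int_{p_0}^p\Phi(u,v)
\]
is a well-defined complete conformal minimal immersion with finite total curvature. It equals $F$ on $\Lambda$ by the choice of $c$.\qed

\subsection{Proof of Theorem \ref{th:approx}}
We may assume that $K\ne\varnothing$. Choose a smoothly bounded Runge compact neighborhood $U$ of $K$, possibly disconnected, on which $X$ is defined and has flux $\pgot$. Every component of $M\setminus U$ has a puncture. So we can attach finitely many disjoint smooth arcs to $U$ and obtain a Runge set $S$ that is a deformation retract of $M$. Let $P\subset\mathring U$ be a finite set that contains $\Lambda$ and meets every component of $U$.

\smallskip
\noindent{\em Step 1: spinors on $S$.}
The map $(u,v)\mapsto\Phi(u,v)/\theta$ is a two-sheeted covering of the cone $\{z\in\C^3\setminus\{0\}:\sum z_j^2=0\}$ by $\C^2\setminus\{0\}$. The obstruction to lifting $2\partial X/\theta$ on $U$ is a homomorphism $H_1(U,\Z)\to\Z_2$. Multiplying $\theta$ by a holomorphic function without zeros changes the obstruction by the winding numbers of that function modulo $2$. By (F2), the functions $\exp\int\omega$ with $\omega$ having periods in $2\pi i\Z$ realize all winding numbers on $M$. Moreover, $H_1(U,\Z)$ is a direct summand of the free group $H_1(M,\Z)$. We can therefore choose $\theta$ so that $2\partial X=\Phi(u,v)$ on $U$, where $u,v\in\Acal(U)$ have no common zeros. From now on $V$ and $B$ refer to this $\theta$. Integration along paths in $S$ extends $B$ to a continuous bilinear map $\Acal(S)\times\Acal(S)\to H$.

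Define $c\in H^3$ as follows. Its real part vanishes on loops and equals $X(p')-X(p)$ on paths from $p\in P$ to $p'\in P$. Its imaginary part is a common extension of $\pgot$ on $H_1(M,\Z)$ and of $\Im\int2\partial X$ on $H_1(U,P;\Z)$. Such an extension exists because the two homomorphisms agree on the intersection $H_1(U,\Z)$ of these subgroups of $H_1(M,P;\Z)$. Note that $c$ is given by the integrals of $\Phi(u,v)$ on $H_1(U,P;\Z)$.

Extend $u,v$ continuously to $S$ so that both vanish on a subarc of each attached arc. On that subarc take continuous bump functions $b_1,b_2,b_3$ with disjoint supports and $\int b_j^2\theta=1$. Adding $(s_1b_1+s_3b_3,\ s_2b_2+s_3b_3)$ to $(u,v)$ changes the integrals of $u^2\theta$, $v^2\theta$, $uv\theta$ along the arc by $s_1^2+s_3^2$, $s_2^2+s_3^2$, $s_3^2$. These are three arbitrary complex numbers. Now $H_1(M,P;\Z)$ is generated by $H_1(U,P;\Z)$ and one path through each attached arc. Hence we can arrange that $u,v\in\Acal(S)$ satisfy \eqref{eq:periods}.

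\smallskip
\noindent{\em Step 2: approximation of one spinor.}
The space $V$ is dense in $\Acal(S)$. Indeed, Lemma \ref{le:linear} gives nonzero $f_1,f_2\in V$ without common zeros. By (F1) there is a regular function $h_2$ such that $h_1=(1-h_2f_2)/f_1$ is holomorphic on $M$. Write $f\in\Acal(S)$ as $(fh_1)f_1+(fh_2)f_2$ and apply (F4) to the two coefficients.

\begin{claim}\label{cl:approx}
Let $f\in\Acal(S)$, let $\ell\colon\Acal(S)\to\C^m$ be continuous and linear, and let $w\in V\cap\ker\ell$. Let $\mu_1,\ldots,\mu_s$ be linear functionals on $V$ with $\mu_i(w)=1$. Then $f$ is a uniform limit on $S$ of spinors $g\in V$ such that
\[
B(g,g)=B(f,f),\qquad\ell(g)=\ell(f),\qquad\mu_i(g)\ne0\ \text{ for all }i.
\]
\end{claim}

\begin{proof}
Take $e_1,\ldots,e_n$ from Lemma \ref{le:diag}, with $W$ the common kernel in $V$ of $\ell$, $B(f,\cdot)$, $B(w,\cdot)$, and the $\mu_i$. The map $L=(\ell,B(\cdot,e_1),\ldots,B(\cdot,e_n))$ is continuous and linear on $\Acal(S)$, and has finite rank. By density $L(V)=L(\Acal(S))$, so $L$ has a linear right inverse $\sigma\colon L(\Acal(S))\to V$.

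If $f'\in V$ tends to $f$, then so does $g_0=f'+\sigma L(f-f')$, and $L(g_0)=L(f)$. (This is the usual argument of Walsh and Yamabe \cite{Yamabe}.) Since $L(w)=0$, we may add an arbitrarily small multiple of $w$ to $g_0$ and assume also that $\mu_i(g_0)\neq0$ for all $i$.

We have $B(g_0,e_j)=B(f,e_j)=0$. By \eqref{eq:diag}, the spinor $g=g_0+\sum t_je_j$ has all the required properties if the $t_j^2$ are the coordinates of $B(f,f)-B(g_0,g_0)$ in the basis $B(e_j,e_j)$. The $e_j$ were fixed before $g_0$, so $t_j\to0$ as $g_0\to f$.
\end{proof}

\noindent{\em Step 3: conclusion.}
Let $J(f)$ be the collection of $k$-jets of $f\in\Acal(S)$ at the points of $\Lambda$. The map $J$ is continuous, since $\Lambda\subset\mathring U$.

Apply the claim to $f=u$ and $\ell=(J,B(\cdot,v))$, with $w$ and the $\mu_q$ given by Lemma \ref{le:poles} for $V\cap\ker\ell$. We get $\wt u\in V$ close to $u$ such that $\wt u^2\theta$ has a pole at every point of $E$. Let $Z$ be the finite set of zeros of $\wt u$ in $M\setminus\Lambda$.

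Next apply the claim to $f=v$, $\ell=(J,B(\wt u,\cdot))$, and the evaluations at the points of $Z$. The required $w\in V\cap\ker\ell$ with $w=1$ on $Z$ is given by Lemma \ref{le:linear}. We get $\wt v\in V$ close to $v$ and with no zeros in $Z$.

The pair $(\wt u,\wt v)$ has the same $k$-jets on $\Lambda$ as $(u,v)$, so it has no common zeros in $M$. It satisfies \eqref{eq:periods}, because
\[
B(\wt u,\wt u)=B(u,u),\qquad B(\wt u,\wt v)=B(\wt u,v)=B(u,v),\qquad B(\wt v,\wt v)=B(v,v).
\]
For $p_0\in P$, the map $\wt X=X(p_0)+\Re\int_{p_0}\Phi(\wt u,\wt v)$ is thus a complete conformal minimal immersion that satisfies (i) and (iv) and equals $X$ on $P$. The equality of the jets gives (iii). Every point of $U$ is joined to $P$ by a path in $U$ of uniformly bounded length, so (ii) holds if the approximations are close enough.\qed

\section{Optimal hitting: proof of Theorem \ref{th:hit}}\label{sec:hit}

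We count parameters instead of intersections with lines.

\begin{proof}[Proof of Theorem \ref{th:hit}]
A member of $\Zscr_r$ is defined on some $M=\Sigma\setminus\{q_1,\ldots,q_s\}$, $s\ge1$, and
\[
2\partial X=\big(1-g^2,\ i(1+g^2),\ 2g\big)\,\omega .
\]
Here $g$ is a meromorphic function on $\Sigma$ of degree $1\le d\le r$, and $\omega$ is a meromorphic $1$-form with divisor $D=2(g)_\infty-\sum m_jq_j$, where $m_j\ge2$ \cite[\S9]{Osserman}. Taking degrees gives $-\chi(\Sigma)\le 2d-2s$.

By Riemann's existence theorem, the pairs $(\Sigma,g)$ form countably many holomorphic families, each parametrized by the distinct critical values of $g$; see \cite{Fulton}. There are at most $2d-\chi(\Sigma)$ such values, by the Riemann--Hurwitz formula. After marking the points $q_j$, the parameter spaces have complex dimension at most
\[
2d-\chi(\Sigma)+s\le 4d-s\le 4r-1 .
\]
Fix the integers $m_j$. By Grauert's semicontinuity and base change theorems \cite[Chapter 10]{GR}, the parameters for which $D$ is canonical form an analytic set, hence a countable union of manifolds, and over each of these the forms $\omega$ with divisor $D$ make up a holomorphic $\C^*$-bundle. Therefore all the forms $2\partial X$, $X\in\Zscr_r$, occur in countably many holomorphic families $(M_t,\Phi_t)_{t\in T}$, where $T$ is a ball of complex dimension at most $4r$. We do not impose the period conditions on these families.

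Assume that $\Pi=\{x_3=0\}$, and consider one family. After subdividing $T$, choose a base point in the universal cover $\wt M_t$ depending holomorphically on $t$. On the manifold of tuples $(t,x,z_1,\ldots,z_n)$, with $t\in T$, $x\in\R^3$, and $z_j\in\wt M_t$, define the real analytic map
\[
Y=(Y_1,\ldots,Y_n),\qquad Y_j=x+\Re\int^{z_j}\Phi_t\in\R^3,
\]
where the integrals start at the base point. Every $n$-tuple of points on a member of $\Zscr_r$ is a value of one of these countably many maps.

For fixed $(t,x)$, the third coordinate of $Y_j$ is a nonconstant harmonic function of $z_j$, because $g\omega\not\equiv0$. So the real analytic set $Y^{-1}(\Pi^n)$ has fibers of dimension at most $n$ over $T\times\R^3$. It is therefore a countable union of manifolds of dimension at most $8r+3+n<2n$, and its image has measure zero in $\Pi^n$.
\end{proof}

The next example is an analogue of Wilmshurst's harmonic polynomials of degree $n$ with $n^2$ zeros \cite{Wilmshurst}.

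\begin{proof}[Proof of Proposition \ref{pro:line}]
Let $z=x+iy$, $\theta=dz$, $u=e^{z/2}$, and $v=e^{(i-1/2)z}$. There is a primitive $Y$ of $\Re\,\Phi(u,v)$ with
\[
Y_1=e^x\cos y-\Re\,\frac{e^{(2i-1)z}}{2i-1},\qquad Y_3=2e^{-y}\sin x .
\]
For $x,y\ge0$ we have $|Y_1-e^x\cos y|<1/2$. Consider the $n^2$ squares
\[
\big[(j-\tfrac12)\pi,(j+\tfrac12)\pi\big]\times\big[(k-1)\pi,k\pi\big],\qquad1\le j,k\le n.
\]
In each square, $Y_1$ has opposite signs on the two horizontal sides and $Y_3$ has opposite signs on the two vertical sides. In both cases the absolute value is at least $2e^{-\pi n}$.

The squares lie in the disc $|z|\le6n$, on which the exponents of $u$ and $v$ have modulus at most $7n$. Let $u_d,v_d$ be the Taylor polynomials of $u,v$ at $0$ of degree $d=50n$. On the disc all four functions are bounded by $e^{7n}$, and
\[
|u-u_d|,\ |v-v_d|\le\sum_{l>d}\frac{(7n)^l}{l!}\le2^{-d}e^{14n}.
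\]
Hence $X=Y(0)+\Re\int_0^z\Phi(u_d,v_d)$ satisfies there
\[
|X_1-Y_1|,\ |X_3-Y_3|\le 24n\,2^{-d}e^{21n}<e^{-\pi n}.
\]
By adding a small constant to $v_d$ we keep the bound $e^{-\pi n}$ and ensure that $u_d$ and $v_d$ have no common zeros. Then $X$ is a complete conformal minimal immersion whose Gauss map $v_d/u_d$ has degree at most $d$.

If $|c_1|,|c_3|<e^{-\pi n}$, then $X_1-c_1$ and $X_3-c_3$ have the same signs as $Y_1$ and $Y_3$ on the respective sides. By the Poincar\'e--Miranda theorem they have a common zero in the interior of each square. So the line $\{x_1=c_1,\ x_3=c_3\}$ has at least $n^2$ preimages. These lines fill an open subset of $\R^3$, whereas $X(\C)$ has measure zero. Hence one of them is not contained in $X(\C)$.
\end{proof}

\end{document}
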